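\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarkthm}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scS}{\mathscr{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}

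\begin{document}

\title[The stable torsion classes in $A^*_{PGL_n}$]{The Stable Torsion Classes in the Chow Ring of $BPGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu constructed $p$-torsion classes $\rho_{p,k}$ of degree $p^{k+1}+1$ in the Chow ring of the classifying space of $PGL_n$ over $\C$. We show that, with the prime $2$ included, they generate all the torsion that extends along the diagonal maps $PGL_n\to PGL_{n^e}$. The inverse limit over $e$ of the Chow rings is $\Z[\rho_{p,k}]/(p\rho_{p,k})$, where $p\mid n$ and $k\geq0$. We also compute the corresponding limit in mod $p$ motivic cohomology.

As an application, every natural invariant of Brauer classes with values in Chow groups is a unique polynomial in the $\rho_{p,k}$. The proofs rest on a splitting principle which compares a Brauer class with a smooth toric variety.
\end{abstract}

\maketitle
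\tableofcontents

\section{Introduction}\label{SecIntro}
All varieties and algebraic groups are over $\C$. For an algebraic group $G$, we write $A^*_G$ for the Chow ring of $\bB G$ in the sense of Totaro \cite{Tot} and Edidin and Graham \cite{EG}, and $H^*_G$ for the integral cohomology ring of $\bB G$. They are related by the cycle class map
\[\cl:A^i_G\rightarrow H^{2i}_G.\]

The elements of $A^*_{PGL_n}$ are the characteristic classes of Azumaya algebras of degree $n$. Vezzosi \cite{Ve} studied this ring for $n=3$, and Vistoli \cite{Vi} for $n$ an odd prime. For general $n$, the main source of torsion classes is the map
\[\chi:\bB PGL_n\rightarrow K(\Z,3)\]
given by the Brauer class $x_1\in H^3_{PGL_n}\cong\Z/n$. For each prime $p$ and each sequence $I=(i_m,\cdots,i_1)$ with $0\leq i_m<\cdots<i_1$, of length $l(I)=m\geq 1$, there is a $p$-torsion class $y_{p,I}$ in the cohomology of $K(\Z,3)$, of degree
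\[|I|=1+\sum_{j=1}^m(2p^{i_j+1}+1).\]
We use the same symbol for its pull-back to $\bB PGL_n$, and write $y_{p,k}$ when $I=(k)$.

Gu \cite[Theorem 1.1]{Gu} proved that $y_{p,k}\neq0$ in $H^*_{PGL_n}$ for odd primes $p\mid n$, and that $y_{p,k}$ is the image of a $p$-torsion class $\rho_{p,k}\in A^{p^{k+1}+1}_{PGL_n}$ if $p^2\nmid n$. In \cite{Gu1} he removed the condition $p^2\nmid n$, showed that $\rho_{p,0},\cdots,\rho_{p,2r-1}$ are algebraically independent when $p^r\mid n$, and made the classes compatible with the diagonal homomorphisms
\[\Delta:PGL_n\rightarrow PGL_{nq}.\]
Tanania \cite{Tan} extended the construction to other base fields, and Fan \cite{Fan} showed that $y_{2,k}\neq0$ for even $n$. For odd $p$, Gu \cite{Gu2} described the torsion in the cohomology of $\bB PGL_{p^r}$ modulo $p$ and nilpotent elements.

The constructions above bound the torsion of $A^*_{PGL_n}$ from below. They leave open whether other torsion cycles are compatible with $\Delta^*$, and even whether the $\rho_{p,k}$ are determined by their stated properties. The difficulty lies in the kernel of the cycle class map. Our main theorem settles both questions, integrally and for all $n$. Let
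\[R_n=\Z[Y_{p,k}\mid p\textrm{ a prime divisor of }n,\ k\geq0]/(pY_{p,k}),\qquad\deg Y_{p,k}=p^{k+1}+1.\]
Inverse limits of graded rings are taken in each degree.

\begin{theorem}\label{thmMain}
Let $n>1$.
\begin{enumerate}
\item For every prime $p\mid n$ and every $k\geq0$, there is exactly one sequence of classes $\rho_{p,k}\in A^{p^{k+1}+1}_{PGL_{n^e}}$, $e\geq1$, which is compatible with $\Delta^*$ and satisfies $\cl(\rho_{p,k})=y_{p,k}$. These classes have order $p$.
\item For every $i>0$ there is an $e$ such that a torsion class in $A^i_{PGL_n}$ lies in the image of $\Delta^*:A^i_{PGL_{n^e}}\to A^i_{PGL_n}$ if and only if it is a polynomial in the classes $\rho_{p,k}$.
\item The assignment $Y_{p,k}\mapsto\rho_{p,k}$ gives a ring isomorphism
\[R_n\xrightarrow{\ \cong\ }\varprojlim_e A^*_{PGL_{n^e}}.\]
\end{enumerate}
\end{theorem}

\begin{remarkthm}
For odd $p$, the existence in (1) is Theorem 1 of \cite{Gu1}, and the same construction works for $p=2$. The new assertions are the uniqueness in (1), part (2), and the surjectivity in (3).
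\end{remarkthm}

\begin{remarkthm}
The theorem does not determine the whole torsion subgroup of $A^*_{PGL_n}$, since some torsion classes do not extend (Remark \ref{rem:unstable}). We do not obtain an explicit value of $e$ in (2).
\end{remarkthm}

The counterparts of the classes $y_{p,I}$ with $l(I)>1$, which were left aside in \cite{Gu}, lie in motivic cohomology. Write $H^{d,w}_G$ for the integral motivic cohomology of $\bB G$ in degree $d$ and weight $w$, and $H^{d,w}_G(M)$ and $H^d_G(M)$ for motivic and singular cohomology with coefficients in $\Z/M$. Let $\tau\in H^{0,1}_G(p)$ be the class with $\cl(\tau)=1$, and put $w(I)=\sum_j(p^{i_j+1}+1)$.

\begin{theorem}\label{thmMot}
Let $p$ be a prime and let $n$ have $p$-adic valuation $r\geq1$.
\begin{enumerate}
\item Each $y_{p,I}$ is the image of a $p$-torsion class $\rho_{p,I}\in H^{|I|,w(I)}_{PGL_n}$. If $l(I)\leq2r$, then $y_{p,I}\neq0$, and it does not lift to any weight less than $w(I)$. In particular, it is not the class of a cycle if $1<l(I)\leq2r$.
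\item There are classes $b_{p,k}$ of bidegree $(2p^{k+1}+1,p^{k+1}+1)$, $k\geq-1$, such that $\varprojlim_eH^{*,*}_{PGL_{n^e}}(p)$ is a free module over the polynomial ring $\Z/p[\tau,\bar\rho_{p,0},\bar\rho_{p,1},\cdots]$ on the square-free monomials in the $b_{p,k}$. Here the bar denotes reduction mod $p$.
\end{enumerate}
\end{theorem}

We turn to an application. Let $\Br(X)=H^2_{\textrm{\'et}}(X,\Gm)$, and let $\Br_n(X)$ be the subgroup of elements killed by a power of $n$. An \emph{invariant of degree $i$} of $\Br_n$ is a family of maps of sets $\Br_n(X)\to A^i(X)$, for all smooth quasi-projective varieties $X$, which commutes with pull-backs. Invariants of $\Br$ are defined in the same way.

\begin{theorem}\label{thmBrauer}
The class $\rho_{p,k}$ of an Azumaya algebra depends only on its Brauer class, and is additive in it. Every invariant of $\Br_n$ of degree $i>0$ is obtained by evaluating a unique element of $R_n^i$ on these classes. The same holds for $\Br$, with all primes allowed.
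\end{theorem}

Thus an invariant of positive degree $i$ is killed by the product of the primes less than $i$, and depends only on the image of the Brauer class in $H^3(X;\Z)$.

The main step of the proofs shows that a class with finite coefficients which vanishes in singular cohomology is killed by a sufficiently long composite of the maps $\Delta^*$. By the Merkurjev--Suslin theorem, a Brauer class is generically a sum of symbols. After resolution of singularities, the vanishing of its residues is expressed by equations of the form $sv=t^n-(\textrm{monomial})$. These equations define a smooth variety $Z_1$, from which the Brauer class is pulled back. We place $Z_1$ in a tower of varieties $Z_N$ with compatible Brauer classes. With finite coefficients, this tower has the motivic and singular cohomology of a smooth toric variety, on which the cycle class map is injective by work of Franz \cite{Fr}.

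The idea of determining an operation by resolving singularities and passing to universal examples comes from Vishik's work on oriented theories \cite{Vis}, where the examples are products of projective spaces. Unstable operations on $H^{d,w}$ were studied by Voevodsky \cite{Vo1} for $d\geq2w$, and by Guillou and Weibel \cite{GW}, who classified them for $w=1$. The Brauer class enters here through $H^{3,2}$, which is outside both ranges. On the topological side, Tamanoi \cite{Tam} showed that the $\bar y_{p,k}$ generate the image of the Brown--Peterson cohomology of $K(\Z,3)$ in its mod $p$ cohomology. We do not use these classifications.

Section \ref{SecKZ3} recalls the cohomology of $K(\Z,3)$ and its restriction to elementary abelian subgroups. Section \ref{SecMot} constructs the classes $\rho_{p,I}$ and proves part (1) of Theorem \ref{thmMot}. Section \ref{SecDiag} collects lemmas on the diagonal maps. The varieties $Z_N$ are defined in Section \ref{SecToric}, and their universal property is proved in Section \ref{SecSplit}. We finish the proofs of Theorems \ref{thmMain} and \ref{thmMot} in Section \ref{SecProof}, and prove Theorem \ref{thmBrauer} in Section \ref{SecBrauer}.

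\section{The cohomology of $K(\Z,3)$ and elementary abelian subgroups}\label{SecKZ3}
The material of this section is essentially known; compare \cite{Gu} and \cite{Gu1}. Fix a prime $p$. Let $B$ denote the integral Bockstein homomorphism, $\beta$ its reduction mod $p$, and $\scP^j$ the reduced powers, with $\scP^j=Sq^{2j}$ if $p=2$. Starting from the fundamental class $x_1$, put
\[x_{p,-1}=\bar x_1,\qquad x_{p,k}=\scP^{p^k}(x_{p,k-1})\quad(k\geq0),\qquad y_{p,I}=B(x_{p,i_m}\cdots x_{p,i_1}).\]
A \emph{standard monomial} is the product of a square-free monomial in the $x_{p,k}$, $k\geq-1$, and an arbitrary monomial in the $\bar y_{p,k}$, $k\geq0$. Its \emph{length} is the number of factors $x_{p,k}$.

\begin{proposition}[Cartan, Serre, \cite{Ca}]\label{pro:Cartan}
The standard monomials form a basis of $H^*(K(\Z,3);\Z/p)$. The group $H^d(K(\Z,3);\Z)$ is finite for $d\neq0,3$, and in every degree its $p$-primary torsion is killed by $p$. In particular, reduction mod $p$ is injective on this torsion.
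\end{proposition}

For $p=2$ we have $\bar y_{2,k}=x_{2,k-1}^2$, so this is the usual description as a polynomial ring on the $x_{2,k}$.

The cyclic permutation matrix and the diagonal matrix of $p$th roots of unity generate a subgroup $(\Z/p)^2$ of $PGL_p$. Suppose that $p^g\mid n$. The $g$-fold tensor product, followed by $\Delta$, gives a homomorphism
\[\theta:V=(\Z/p)^{2g}\rightarrow PGL_n.\]
The two matrices do not commute in $GL_p$, so $x_1$ restricts to a generator of $H^3_{(\Z/p)^2}\cong\Z/p$. Moreover, $x_1$ is additive under tensor products and is preserved by $\Delta^*$. Hence there is a basis $a_1,a_1',\cdots,a_g,a_g'$ of $H^1_V(p)$ with $\theta^*x_1=B(\sum_ja_ja_j')$. Put $\xi_j=\beta a_j$ and $\eta_j=\beta a_j'$. For every $p$, the Cartan formula gives
\begin{equation}\label{eq:restrict}
\theta^*x_{p,k}=\sum_j(\xi_j^{p^{k+1}}a_j'-\eta_j^{p^{k+1}}a_j),\qquad
r_k:=\theta^*\bar y_{p,k}=\sum_j(\xi_j^{p^{k+1}}\eta_j-\xi_j\eta_j^{p^{k+1}}).
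\end{equation}

The ring $H^*_V(p)$ is free over $P=\Z/p[\xi_1,\eta_1,\cdots,\xi_g,\eta_g]$ on the square-free monomials in the $a_j$ and $a_j'$. Let $F_m$ be the $P$-span of those with at most $m$ factors. This is a multiplicative filtration, and $\gr F$ is the exterior algebra over $P$ on the $a_j$ and $a_j'$, also for $p=2$.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item The square-free monomials in any $2g$ of the classes $\theta^*x_{p,k}$ are linearly independent over $P$ in $\gr F$.
\item If $g\geq d$, then $\theta^*\chi^*$ is injective on $H^d(K(\Z,3);\Z/p)$, and a class which it sends into $F_m$ is a linear combination of standard monomials of length at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For independent variables $u_j$ and distinct integers $k_i\geq-1$, the determinant of the square matrix $(u_j^{p^{k_i+1}})$ is a signed sum of distinct monomials, so it is nonzero. By \eqref{eq:restrict}, any $2g$ of the $\theta^*x_{p,k}$ therefore form a basis of $F_1/F_0$ over the fraction field of $P$. This proves (1).

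We have $\partial r_k/\partial\eta_j=\xi_j^{p^{k+1}}$, so the Jacobian criterion shows that $r_0,\cdots,r_{g-1}$ are algebraically independent. A standard monomial of degree $d\leq g$ involves only indices $k<g$. With (1), it follows that for each $m$ the standard monomials of degree $d$ and length $m$ have linearly independent images in $F_m/F_{m-1}$. This proves (2).
\end{proof}

\section{The torsion classes $\rho_{p,I}$ in motivic cohomology}\label{SecMot}
We refer to \cite{MVW} for motivic cohomology. For a smooth variety $X$ we have $H^{2i,i}(X;\Z)=A^i(X)$ and $H^{2i,i}(X;\Z/M)=A^i(X)/M$. The cycle class map extends to a map $\cl:H^{d,w}\to H^d$ which commutes with products, Bockstein homomorphisms and Gysin sequences. We also use the following facts.
\begin{enumerate}[label=(M\arabic*)]
\item With coefficients in $\Z/M$, the map $\cl$ is bijective for $d\leq w$ and injective for $d=w+1$ \cite{Vo2}. Moreover, $H^{*,*}(\operatorname{Spec}\C;\Z/M)=\Z/M[\tau]$.
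\item With coefficients in $\Z/p$, there are additive natural operations $\scS^j$ of bidegree $(2j(p-1),j(p-1))$ with $\cl\circ\scS^j=\scP^j\circ\cl$ (\cite{Vo}, \cite[Section 3]{Vo1}).
\item The classes $a_j,a_j'$ lift to $H^{1,1}_V(p)$, and $H^{*,*}_V(p)$ is free over $P[\tau]$ on the square-free monomials in these lifts, where $\xi_j,\eta_j$ have bidegree $(2,1)$ \cite[Section 6]{Vo}.
\end{enumerate}
It follows from (M3) that
\begin{equation}\label{eq:weight}
\cl(H^{d,w}_V(p))\subset F_{2w-d}.
\end{equation}

The groups $H^{d,w}_G$ are those of a smooth quasi-projective quotient $U/G$, where $U$ is an open subset of a representation, $G$ acts freely on $U$, and the complement of $U$ has large codimension. So a class $c$ on $\bB PGL_n$ can be evaluated on an Azumaya algebra $\cA$ of degree $n$ over a smooth variety, and $c$ is determined by its value on the universal algebra over $U/PGL_n$. We have $(\Delta^*c)(\cA)=c(\cA\otimes\Mat_q)$ for a class $c$ on $\bB PGL_{nq}$.

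The following construction is that of \cite{Gu1}. Since $nx_1=0$, the class $x_1$ is the Bockstein of an element of $H^2_{PGL_n}(n)=H^{2,2}_{PGL_n}(n)$. Hence there is a class
\[b_{p,-1}\in H^{3,2}_{PGL_n}(p),\qquad\cl(b_{p,-1})=\bar x_1.\]
By (M1) it is unique, and therefore compatible with $\Delta^*$. Define
\begin{equation}\label{eq:rho}
b_{p,k}=\scS^{p^k}(b_{p,k-1})\quad(k\geq0),\qquad\rho_{p,I}=B(b_{p,i_m}\cdots b_{p,i_1})\in H^{|I|,w(I)}_{PGL_n}.
\end{equation}
These classes are compatible with $\Delta^*$, and we have $\cl(b_{p,k})=x_{p,k}$, $\cl(\rho_{p,I})=y_{p,I}$ and $p\rho_{p,I}=0$. For $I=(k)$ we obtain $\rho_{p,k}\in A^{p^{k+1}+1}_{PGL_n}$.

\begin{proof}[Proof of Theorem \ref{thmMot}, (1)]
Take $g=r$ and suppose that $m=l(I)\leq2r$. Since $\beta$ is a derivation,
\[\theta^*\bar y_{p,I}=\sum_{j=1}^m\pm r_{i_j}\prod_{u\neq j}\theta^*x_{p,i_u}.\]
By Lemma \ref{lem:detect}, (1), this class is nonzero in $F_{m-1}/F_{m-2}$. So $y_{p,I}\neq0$. If it lifts to weight $w$, then \eqref{eq:weight} gives $2w-|I|\geq m-1$, that is, $w\geq w(I)$. Finally, $|I|/2<w(I)$ when $m>1$.
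\end{proof}

\section{The diagonal maps and Morita equivalence}\label{SecDiag}
From now on $n>1$, and $M$ denotes a positive integer which divides a power of $n$. The identity $j\binom qj=q\binom{q-1}{j-1}$ shows that $M$ divides $\binom qj$ for $1\leq j\leq w$, once $q$ is a large enough power of $n$. For such $q$, the Whitney formula gives
\begin{equation}\label{eq:Chern}
c_j(E^{\oplus q})\equiv0\pmod M,\qquad1\leq j\leq w,
\end{equation}
for every vector bundle $E$.

\begin{lemma}\label{lem:top}
Given $n$, $M$ and $d$, for all large $e$ the image of $\Delta^*:H^d_{PGL_{n^e}}(M)\to H^d_{PGL_n}(M)$ is $\chi^*H^d(K(\Z,3);\Z/M)$.
\end{lemma}
\begin{proof}
The homotopy fiber of $\chi$ is $\bB GL_n$. The map $\Delta:\bB PGL_{n'}\to\bB PGL_{n'q}$ is a map of fibrations over $K(\Z,3)$, given on fibers by $E\mapsto E^{\oplus q}$. Choose $q$ as in \eqref{eq:Chern} with $w=d$. Then $\Delta^*$ vanishes on the terms $E_2^{u,v}$ of the Serre spectral sequence with $0<v\leq d$. So in total degree $d$ it sends the $u$th step of the Serre filtration into the $(u+1)$st, for each $u<d$. A composite of $d$ such maps lands in the $d$th step, which is the image of $\chi^*$. The other inclusion follows from $\chi\Delta\simeq\chi$.
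\end{proof}

For a class $c$ on $\bB PGL_{n^e}$ and an Azumaya algebra $\cA$ of degree $a\mid n^e$, write
\[c\langle\cA\rangle=c(\cA\otimes\Mat_{n^e/a}).\]

\begin{lemma}\label{lem:Morita}
Let $\cA$ and $\cB$ be Brauer equivalent Azumaya algebras on a smooth variety, whose degrees are powers of $n$. Given $M$ and $w$, for all large $e$ we have $c\langle\cA\rangle=c\langle\cB\rangle$ for every $c\in H^{*,w}_{PGL_{n^e}}(M)$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the two degrees. We have $\cA^{op}\otimes\cB\cong\End(E)$ for a vector bundle $E$ of rank $ab$, and $\cA\otimes\cA^{op}\cong\End(F)$, where $F$ is the vector bundle underlying $\cA$. For large $e$ we can write $n^e=a^2bq$ with $q$ as in \eqref{eq:Chern}, and then
\[\cA\otimes\End(E^{\oplus q})\cong\cB\otimes\End(F^{\oplus q}).\]
The motivic cohomology of $\bB(PGL_a\times GL_{abq})$ is a polynomial ring over that of $\bB PGL_a$ on the Chern classes. So, for bundles $E'$ of rank $abq$, the class $c(\cA\otimes\End(E'))$ is a fixed polynomial in $c_1(E'),\cdots,c_w(E')$ whose coefficients are characteristic classes of $\cA$. By \eqref{eq:Chern}, it takes the same value on $E^{\oplus q}$ as on the trivial bundle, namely $c\langle\cA\rangle$. The same argument applies to $\cB$ and $F$.
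\end{proof}

By Gabber's theorem, every Brauer class on a smooth quasi-projective variety is represented by an Azumaya algebra \cite[Chapter 4]{CS}. We need the following standard control on its degree.

\begin{lemma}\label{lem:degree}
Let $X$ be a smooth affine variety. Every $\alpha\in\Br_n(X)$ is represented by an Azumaya algebra whose degree is a power of $n$.
\end{lemma}
\begin{proof}
Let $\cC$ be an Azumaya algebra of class $\alpha$. The reduced rank of a finitely generated right $\cC$-module is its rank over $\cO_X$ divided by $\deg\cC$. The endomorphism algebra of a projective module of reduced rank $a>0$ is an Azumaya algebra of degree $a$ and class $\alpha$.

Over a field, period and index have the same prime divisors. So there is a module over the generic fiber of $\cC$ whose reduced rank $a$ is a power of $n$, and we may take $a\geq\dim X$. Extend it to a finitely generated $\cC$-module. A $\cC$-module which is projective over $\cO_X$ is projective over $\cC$, and $X$ is smooth, so the extension has a finite projective resolution. We obtain projective modules $E_0,E_1$ whose reduced ranks satisfy $a_0-a_1=a$.

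The fiber of the vector bundle $\Hom_{\cC}(E_1,E_0)$ at a closed point is the space of $a_0\times a_1$ matrices. The non-injective matrices have codimension at least $a+1>\dim X$. The bundle is globally generated, so a general section is injective at every point. Its cokernel is projective of reduced rank $a$.
\end{proof}

\section{Toric varieties and models of Brauer classes}\label{SecToric}
Let $Y$ be a smooth toric variety. Its filtration by the codimension of orbits gives a spectral sequence converging to $H^*(Y;\Z/M)$. The $E_1$-term is the sum of the groups $H^u(O;\Z/M)$, placed in total degree $u+2j$ for an orbit $O$ of codimension $j$. By Poincar\'e duality, this is the spectral sequence of the orbit filtration in Borel--Moore homology.

\begin{proposition}[Franz, Proposition 1.4 and the discussion following it, \cite{Fr}]\label{pro:Franz}
For a smooth, not necessarily complete, toric variety and any ring of coefficients, this spectral sequence degenerates at $E_2$.
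\end{proposition}

Franz deduced that the cycle class map on Chow groups is split injective. The same deduction works in all bidegrees.

\begin{corollary}\label{cor:toric}
For a smooth toric variety $Y$, the map $\cl:H^{d,w}(Y;\Z/M)\to H^d(Y;\Z/M)$ is injective.
\end{corollary}
\begin{proof}
The Gysin sequences give a similar spectral sequence converging to $H^{*,w}(Y;\Z/M)$, with terms $H^{u,w-j}(O;\Z/M)$, and $\cl$ is a morphism of spectral sequences. An orbit $O$ is a torus. So $H^{u,w-j}(O;\Z/M)$ maps isomorphically to $H^u(O;\Z/M)$ if $u+j\leq w$, and vanishes otherwise. The differential $d_1$ preserves $u+j$. Hence the motivic complex $(E_1,d_1)$ is a direct summand of the topological one, and $\cl$ is injective on $E_2$. By Proposition \ref{pro:Franz} and induction on the page, the motivic spectral sequence also degenerates at $E_2$. So $\cl$ is injective on $E_\infty$, and therefore on the abutment.
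\end{proof}

We recall some facts on Brauer groups; see \cite{GS} and \cite{CS}. For nonzero elements $f,f'$ of a field containing $\C$, let $(f,f')_a$ be the class of the symbol algebra of degree $a$ formed with the root of unity $\exp(2\pi\sqrt{-1}/a)$. It is bimultiplicative, and $b\cdot(f,f')_{ab}=(f,f')_a$. For a smooth variety $X$, the group $\Br(X)$ is the subgroup of $\Br(\C(X))$ of classes with trivial residue along every prime divisor $D$. If $\nu$ is the valuation of $D$, then $\sum_i(f_i,f_i')_a$ has trivial residue along $D$ if and only if
\begin{equation}\label{eq:residue}
\Big(\prod_if_i^{\,\nu(f_i')}{f_i'}^{\,-\nu(f_i)}\Big)\Big|_D\quad\textrm{is an $a$th power in }\C(D).
\end{equation}
The usual sign plays no role, because $-1$ is an $a$th power.

We now define the models. Let $\Lambda$ be a free abelian group with basis $\epsilon_1,\epsilon_1',\cdots,\epsilon_h,\epsilon_h'$. Given homomorphisms $\nu_1,\cdots,\nu_l:\Lambda\to\Z$, put
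\[\mu_j=\sum_{i=1}^h\big(\nu_j(\epsilon_i')\epsilon_i-\nu_j(\epsilon_i)\epsilon_i'\big)\in\Lambda.\]
Note that $\nu_j(\mu_j)=0$. A \emph{datum} consists of $\Lambda$, the $\nu_j$, an integer $R\geq1$, and a nonempty collection $\Sigma$ of subsets of $\{1,\cdots,l\}$, closed under taking subsets, such that:
\begin{enumerate}[label=(D\arabic*)]
\item if $\{j,k\}\in\Sigma$, then $n$ divides $\nu_k(\mu_j)$;
\item if $J\in\Sigma$, then $(\nu_j)_{j\in J}:\Lambda\to\Z^J$ is surjective.
\end{enumerate}
The formula for $\mu_j$ defines an isomorphism $\Hom(\Lambda,\Z)\to\Lambda$. So (D2) says that the $\mu_j$, $j\in J$, form part of a basis of $\Lambda$.

Fix a datum. Let $\Omega\subset\Aff^l$ be the open set of points $s$ with $\{j\mid s_j=0\}\in\Sigma$. Write
\[\nu_k(\mu_j)=nm_{jk}+\kappa_{jk},\quad0\leq\kappa_{jk}<n,\qquad Q_j=\prod_ks_k^{\kappa_{jk}}.\]
Then $m_{jj}=\kappa_{jj}=0$, and by (D1) the monomial $Q_j$ involves only variables $s_k$ with $\{j,k\}\notin\Sigma$. In particular, $Q_j$ and $s_j$ have no common zero on $\Omega$.

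Let $S=\Hom(\Lambda,\Gm)$, and write $\sigma^\lambda$ for the value of $\sigma\in S$ at $\lambda\in\Lambda$. For $N=1,n,n^2,\cdots$, define
\begin{equation}\label{eq:model}
\begin{split}
U&=\{(s,t)\in\Omega\times\Aff^l\mid(s_j,t_j)\neq(0,0)\textrm{ for all }j\},\\
W_N&=\{(s,t,v,\sigma)\in\Omega\times\Aff^l\times\Aff^l\times S\mid s_jv_j=t_j^{nN}-\sigma^{\mu_j}Q_j^N\textrm{ for all }j\}.
\end{split}
\end{equation}
On $W_N$, the equality $s_j=0$ forces $t_j\neq0$, so there is a projection $W_N\to U$. For a power $N'$ of $n$ there is a transition map $W_N\to W_{NN'}$ over $U$, given by
\[\sigma\mapsto\sigma^{N'},\qquad v_j\mapsto v_j\sum_{a+b=N'-1}(t_j^{nN})^a(\sigma^{\mu_j}Q_j^N)^b.\]
These maps are compatible with composition.

Let $T=\Gm^l$, with basic characters $z_1,\cdots,z_l$. We let $T$ act on $W_N$ and $U$ by giving the coordinates the weights
\begin{align*}
\operatorname{wt}(s_j)&=z_j,&\operatorname{wt}(t_j)&=-\sum_km_{jk}z_k,\\
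\operatorname{wt}(v_j)&=nN\operatorname{wt}(t_j)-z_j,&\operatorname{wt}(\sigma^\lambda)&=-N\sum_k\nu_k(\lambda)z_k.
\end{align*}
The equations \eqref{eq:model} are homogeneous, and all the maps above are equivariant. Let $T$ act on $E=(\Aff^R\setminus\{0\})^l$ with weight $z_j$ on the $j$th factor, and put
\[Y=(U\times E)/T,\qquad Z_N=(W_N\times E)/T.\]
These are locally closed in vector bundles over $(\mathbb{P}^{R-1})^l$, so they are quasi-projective. The variety $U\times E$ is the complement of a union of coordinate subspaces in an affine space, and $T$ acts freely through the diagonal torus. Hence $Y$ is a smooth toric variety. We have maps
\[Z_1\rightarrow Z_n\rightarrow Z_{n^2}\rightarrow\cdots,\qquad\pi_N:Z_N\rightarrow Y.\]
For $J\in\Sigma$, let $Y_J\subset Y$ and $Z_{N,J}\subset Z_N$ be the loci where $\{j\mid s_j=0\}=J$.

\begin{lemma}\label{lem:strata}
The map $\pi_N$ is smooth and $Z_N$ is irreducible. For each $J\in\Sigma$ there are line bundles $L_1,\cdots,L_a$ on $Y_J$, independent of $N$, such that $Z_{N,J}$ is a vector bundle over the $\Gm^a$-torsor $G_N\to Y_J$ associated with $L_1^{\otimes N},\cdots,L_a^{\otimes N}$. The transition map covers the $N'$th power map $G_N\to G_{NN'}$.
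\end{lemma}
\begin{proof}
Let $U^J\subset U$ be the open set where $s_j\neq0$ for all $j\notin J$. These sets cover $U$. For $j\in J$ the function $Q_j$ is invertible on $U^J$. Complete the $\mu_j$, $j\in J$, to a basis of $\Lambda$ by elements $\lambda_1,\cdots,\lambda_a$.

Over $U^J$, the $j$th equation in \eqref{eq:model} can be solved for $v_j$ if $j\notin J$, and for $\sigma^{\mu_j}$ if $j\in J$. So the coordinates $v_j$, $j\in J$, and $\sigma^{\lambda_1},\cdots,\sigma^{\lambda_a}$ identify the preimage of $U^J$ with the open subset
\[\{t_j^{nN}\neq s_jv_j\textrm{ for all }j\in J\}\subset U^J\times\Aff^J\times\Gm^a.\]
This proves smoothness. These open sets are irreducible and all contain the preimage of $U^\emptyset$, so $W_N$ is irreducible. Where $s_j=0$ for all $j\in J$, the displayed inequalities hold automatically. The weight of $\sigma^{\lambda_i}$ is $N$ times a fixed character of $T$, and the remaining assertions follow.
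\end{proof}

\begin{lemma}\label{lem:alpha}
For $\lambda\in\Lambda$, let $f_N^\lambda=\sigma^\lambda\prod_ks_k^{N\nu_k(\lambda)}$, a rational function on $Z_N$. The classes
\[\alpha_N=\sum_{i=1}^h(f_N^{\epsilon_i},f_N^{\epsilon_i'})_{nN^2}\]
lie in $\Br_n(Z_N)$, and $\alpha_{NN'}$ pulls back to $\alpha_N$.
\end{lemma}
\begin{proof}
The function $f_N^\lambda$ has weight zero, so it descends to $Z_N$. It is a unit away from the divisors $s_j=0$, and it has order $N\nu_j(\lambda)$ along $s_j=0$. So along this divisor the function in \eqref{eq:residue} is $(f_N^{\mu_j})^N$. By \eqref{eq:model}, on $s_j=0$ we have
\[f_N^{\mu_j}=\sigma^{\mu_j}Q_j^N\Big(\prod_ks_k^{m_{jk}}\Big)^{nN}=\Big(t_j\prod_ks_k^{m_{jk}}\Big)^{nN}.\]
The expression in the last parentheses has weight zero, so it is a rational function on the divisor. Hence $(f_N^{\mu_j})^N$ is an $(nN^2)$th power there, and all residues of $\alpha_N$ vanish.

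The transition map preserves the locus where all $s_j$ are nonzero, and it pulls $f_{NN'}^\lambda$ back to $(f_N^\lambda)^{N'}$. The last assertion follows from $(f^{N'},{f'}^{N'})_{aN'^2}=(f,f')_a$.
\end{proof}

\begin{proposition}\label{pro:pro}
Let $\cH$ be motivic or singular cohomology with coefficients in $\Z/M$. In each fixed degree and weight, the following hold.
\begin{enumerate}
\item The map $\pi_N^*:\cH(Y)\to\cH(Z_N)$ is injective for some $N$.
\item For every $N$ there is an $N'$ such that the image of $\cH(Z_{NN'})\to\cH(Z_N)$ is $\pi_N^*\cH(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The two assertions say that $\cH(Y)\to\{\cH(Z_N)\}_N$ is an isomorphism of pro-abelian groups.

We first prove this for the strata. By Lemma \ref{lem:strata} and homotopy invariance, $\cH(Z_{N,J})=\cH(G_N)$. Suppose that $M\mid N$. On $G_N$ the bundle $L_i^{\otimes N}$ has a tautological trivialization. Its $M$th roots in $L_i^{\otimes N/M}$ form a torsor under the $M$th roots of unity, and so define a class $\gamma_i\in H^{1,1}(G_N;\Z/M)$. Over an open subset of $Y_J$ on which all the $L_i$ are trivial, $G_N$ is a product with $\Gm^a$, and $\gamma_i$ is the class of the $i$th coordinate. By the Mayer--Vietoris sequence, $\cH(G_N)$ is therefore a free $\cH(Y_J)$-module on the square-free monomials in the $\gamma_i$. This gives (1) for $Y_J$.

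If $N$ is arbitrary and $M\mid N'$, then each of these torsors on $G_{NN'}$ acquires a section over $G_N$, namely the $(N'/M)$th power of the tautological trivialization. So all the $\gamma_i$ pull back to zero, which gives (2) for $Y_J$.

Now list $\Sigma$ as $J_1,J_2,\cdots$ in order of nondecreasing size. The union $Y^{(u)}$ of $Y_{J_1},\cdots,Y_{J_u}$ is open, and $Y_{J_u}$ is a smooth closed subvariety of it with complement $Y^{(u-1)}$. The same holds for the preimages in $Z_N$. In each of these varieties the closed stratum is cut out transversally by the same sections $s_j$, $j\in J_u$. Hence the Gysin sequences commute with $\pi_N^*$ and with the transition maps. The proposition follows by induction on $u$, using the five lemma in the abelian category of pro-abelian groups.
\end{proof}

\section{A splitting principle for Brauer classes}\label{SecSplit}
Recall Jouanolou's construction \cite{Jo}: over any quasi-projective variety there is a torsor under a vector bundle whose total space is affine. For smooth varieties, the projection induces an isomorphism on motivic cohomology and on singular cohomology.

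\begin{proposition}\label{pro:split}
Let $X$ be a smooth quasi-projective variety and let $\alpha\in\Br(X)$ satisfy $n\alpha=0$. There are a datum, a smooth affine variety $X'$, and morphisms
\[X\xleftarrow{\ \psi\ }X'\xrightarrow{\ \varphi\ }Z_1\]
such that $\psi^*\alpha=\varphi^*\alpha_1$ and $\psi^*$ is injective on motivic cohomology with any coefficients.
\end{proposition}
\begin{proof}
By the Merkurjev--Suslin theorem \cite{MS}, we have $\alpha=\sum_i(f_i,f_i')_n$ in $\Br(\C(X))$. By Hironaka's theorem \cite{Hi}, there is a projective birational morphism $\widetilde X\to X$, with $\widetilde X$ smooth, such that the divisors of the $f_i$ and $f_i'$ are supported on a simple normal crossing divisor. Let $X'\to\widetilde X$ be given by Jouanolou's construction, and let $\psi$ be the composite. Pull-back to $\widetilde X$ is split by push-forward, so $\psi^*$ is injective.

We first construct the datum. Let $\delta=\dim X'$. For each component $D$ of the normal crossing divisor on $X'$, the line bundle $\cO(D)$ is globally generated. Form a family of $\delta+1$ sections of it, consisting of the canonical section and $\delta$ general ones. List the members of all these families as $s_1,\cdots,s_l$, where $s_j$ is a section of $\mathcal{L}_j$ with zero scheme $D_j$. By Bertini's theorem, each intersection $D_J=\bigcap_{j\in J}D_j$ is empty or smooth of codimension $|J|$. The added divisors may be disconnected or empty. Let
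\[\Sigma=\{J\mid D_J\neq\emptyset\}.\]

For every pair $j\neq k$ in the same family, append the trivial symbol $(s_j/s_k,1)_n$ to the expression for $\alpha$. Let $h$ be the resulting number of symbols, and define a homomorphism $\Lambda\to\C(X')^\times$, $\lambda\mapsto f^\lambda$, by $f^{\epsilon_i}=f_i$ and $f^{\epsilon_i'}=f_i'$. Define the $\nu_j$ so that
\begin{equation}\label{eq:div}
\operatorname{div}(f^\lambda)=\sum_j\nu_j(\lambda)D_j.
\end{equation}
Here the divisors of the original functions are written in terms of the original components, that of $s_j/s_k$ is written as $D_j-D_k$, and that of $1$ as $0$.

A set $J\in\Sigma$ has at most $\delta$ elements. So for $j\in J$ there is a $k\notin J$ in the family of $j$. The basis element corresponding to $s_j/s_k$ then maps to the $j$th unit vector of $\Z^J$. This proves (D2).

Since $\psi^*\alpha$ has trivial residues, \eqref{eq:residue} gives a rational function $u_j$ on each component of $D_j$ with
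\[f^{\mu_j}|_{D_j}=u_j^n.\]
The divisor of the left side is $\sum_{k\neq j}\nu_k(\mu_j)(D_j\cap D_k)$. The divisors $D_j\cap D_k$ on $D_j$ are reduced and have no common components. So $n\mid\nu_k(\mu_j)$ whenever $D_j\cap D_k\neq\emptyset$, which is (D1). Finally, choose $R$ such that each $\mathcal{L}_j$ is generated by $R$ global sections.

Now we construct $\varphi$. Let $\widehat X\to X'$ be the $T$-torsor of trivializations of $\mathcal{L}_1,\cdots,\mathcal{L}_l$. Sections of $\bigotimes_k\mathcal{L}_k^{\otimes a_k}$ are the functions of weight $\sum_ka_kz_k$ on $\widehat X$. The $s_j$ define a map $\widehat X\to\Omega$. By \eqref{eq:div}, the functions
\[\sigma^\lambda=f^\lambda\prod_ks_k^{-\nu_k(\lambda)}\]
are units on $\widehat X$, so they define a map $\sigma:\widehat X\to S$.

Since $m_{jj}=0$, the expression $u_j\prod_ks_k^{-m_{jk}}$ is a rational section of $\bigotimes_k\mathcal{L}_k^{\otimes(-m_{jk})}$ over $D_j$. Its $n$th power is the restriction of $\sigma^{\mu_j}Q_j$, which is regular. As $D_j$ is normal, the section itself is regular. As $X'$ is affine, it extends to a section $t_j$ over $X'$. Then $t_j^n-\sigma^{\mu_j}Q_j$ vanishes on $D_j$, so
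\[t_j^n-\sigma^{\mu_j}Q_j=s_jv_j\]
for a function $v_j$ on $\widehat X$ of weight $n\operatorname{wt}(t_j)-z_j$.

Thus $(s,t,v,\sigma)$ is an equivariant map $\widehat X\to W_1$. The generating sections give an equivariant map $\widehat X\to E$, and on quotients we obtain $\varphi:X'\to Z_1$. It sends the generic point to the locus where all $s_j$ are nonzero, and $\varphi^*f_1^\lambda=f^\lambda$. So $\varphi^*\alpha_1$ and $\psi^*\alpha$ agree in $\Br(\C(X'))$, and hence in $\Br(X')$.
\end{proof}

\section{The stable classes, the proofs of Theorems \ref{thmMain} and \ref{thmMot}}\label{SecProof}
We can now control the kernel of the cycle class map.

\begin{proposition}\label{pro:kernel}
Given $n$, $M$, $d$ and $w$, for all large $e$ the map
\[\Delta^*:H^{d,w}_{PGL_{n^e}}(M)\rightarrow H^{d,w}_{PGL_n}(M)\]
vanishes on the kernel of $\cl$.
\end{proposition}
\begin{proof}
All coefficients are $\Z/M$. Choose a smooth quasi-projective variety $X$ with an Azumaya algebra $\cA$ of degree $n$ such that evaluation on $\cA$ is injective on $H^{d,w}_{PGL_n}(M)$. Apply Proposition \ref{pro:split} to the class of $\cA$. By Proposition \ref{pro:pro}, there are powers $N_1\mid N_2$ of $n$ such that
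\begin{enumerate}[label=(\alph*)]
\item the map $H^d(Y)\to H^d(Z_{N_1})$ is injective, and
\item the image of $H^{d,w}(Z_{N_2})\to H^{d,w}(Z_{N_1})$ is $\pi_{N_1}^*H^{d,w}(Y)$.
\end{enumerate}
Let $\zeta\in H^{d,w}(Z_{N_2})$ satisfy $\cl(\zeta)=0$. By (b), its pull-back to $Z_{N_1}$ is $\pi_{N_1}^*\gamma$ for some $\gamma$. By (a) we have $\cl(\gamma)=0$, and by Corollary \ref{cor:toric} we have $\gamma=0$. So $\zeta$ vanishes on $Z_{N_1}$, and hence on $X'$.

Let $Z'\to Z_{N_2}$ be given by Jouanolou's construction. Since $X'$ is affine, the map $X'\to Z_{N_2}$ lifts to a map $\varphi':X'\to Z'$. By the previous paragraph, ${\varphi'}^*$ kills every class in $H^{d,w}(Z')$ with trivial image in singular cohomology.

By Lemma \ref{lem:degree}, the pull-back of $\alpha_{N_2}$ to $Z'$ is represented by an Azumaya algebra $\cB$ whose degree is a power of $n$. By Lemma \ref{lem:alpha} and Proposition \ref{pro:split}, the algebras $\psi^*\cA$ and ${\varphi'}^*\cB$ are Brauer equivalent. Take $e$ large enough for Lemma \ref{lem:Morita} to apply to them. If $c\in H^{d,w}_{PGL_{n^e}}(M)$ and $\cl(c)=0$, then $\cl(c\langle\cB\rangle)=0$, and so
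\[\psi^*\big((\Delta^*c)(\cA)\big)=c\langle\psi^*\cA\rangle=c\langle{\varphi'}^*\cB\rangle={\varphi'}^*(c\langle\cB\rangle)=0.\]
Both $\psi^*$ and evaluation on $\cA$ are injective, so $\Delta^*c=0$.
\end{proof}

Let $\mathscr{R}_n^i\subset A^i_{PGL_n}$ be the image of $R_n^i$ under $Y_{p,k}\mapsto\rho_{p,k}$, with $\rho_{p,k}$ as in \eqref{eq:rho}.

\begin{proposition}\label{pro:image}
Given $n$, $M$ and $i>0$, for all large $e$ we have
\[\Delta^*(A^i_{PGL_{n^e}})\subset\mathscr{R}_n^i+M\cdot A^i_{PGL_n}.\]
\end{proposition}
\begin{proof}
An element of $A^i_{PGL_n}/\mathscr{R}_n^i$ which is divisible by coprime integers is divisible by their product. So we may assume that $M>1$ is a power of a prime $p\mid n$.

Choose $n_1=n^{e_1}$ with $e_1\geq2i+1$ such that Proposition \ref{pro:kernel} holds for $e_1$ in bidegree $(2i,i)$. By Lemma \ref{lem:top}, applied to $n_1$, for large $e$ every class $c$ in the image of $A^i_{PGL_{n^e}}\to A^i_{PGL_{n_1}}$ satisfies
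\[\cl(c)=\chi^*\vartheta\quad\textrm{in }H^{2i}_{PGL_{n_1}}(M)\]
for some $\vartheta\in H^{2i}(K(\Z,3);\Z/M)$.

The integral Bockstein of $\vartheta$ is a $p$-primary torsion class of degree $2i+1$. It is killed by $\chi^*$, because $\cl(c)$ is integral. By Proposition \ref{pro:Cartan} and Lemma \ref{lem:detect}, (2), with $g=2i+1$, it is zero. So $\vartheta$ is the reduction of an element $\vartheta'$ of the finite group $H^{2i}(K(\Z,3);\Z)$, which we may take to be $p$-primary.

By \eqref{eq:weight}, the reduction of $\cl(c)$ mod $p$ restricts into $F_0$ on $V$. By Lemma \ref{lem:detect}, (2), the reduction of $\vartheta'$ mod $p$ is then a polynomial $\Phi$ in the $\bar y_{p,k}$. By Proposition \ref{pro:Cartan}, $\vartheta'=\Phi(y_{p,0},y_{p,1},\cdots)$. Hence the image of $c-\Phi(\rho_{p,0},\rho_{p,1},\cdots)$ in
\[A^i_{PGL_{n_1}}/M=H^{2i,i}_{PGL_{n_1}}(M)\]
lies in the kernel of $\cl$. By the choice of $n_1$, it restricts to zero in $A^i_{PGL_n}/M$.
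\end{proof}

To return to integer coefficients we use two known facts.

\begin{proposition}[Vezzosi, Corollary 2.4, \cite{Ve}; Edidin and Graham, \cite{EG}]\label{pro:torsion}
The torsion subgroup of $A^i_{PGL_n}$ is killed by $n$. It is the kernel of the restriction to a maximal torus, so the quotient by it is free of finite rank.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We begin with (2). Take $e$ as in Proposition \ref{pro:image} for $M=n$. A torsion class $c$ in the image of $\Delta^*$ can be written as $c=c'+nc''$ with $c'\in\mathscr{R}_n^i$. Since $c'$ is torsion, so is $c''$. By Proposition \ref{pro:torsion} we have $nc''=0$, so $c\in\mathscr{R}_n^i$. Conversely, every element of $\mathscr{R}^i_n$ is in the image, because $\Delta^*\rho_{p,k}=\rho_{p,k}$.

For (3), we may assume that $i>0$. Then $R_n^i$ is the direct sum, over $p\mid n$, of the degree $i$ parts of $\Z/p[Y_{p,0},Y_{p,1},\cdots]$. By Proposition \ref{pro:Cartan} and Lemma \ref{lem:detect}, (2), the composite
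\begin{equation}\label{eq:injective}
R_n^i\rightarrow A^i_{PGL_{n^e}}\xrightarrow{\cl}H^{2i}_{PGL_{n^e}}
\end{equation}
is injective for $e\geq2i$. So $R_n^i\cong\varprojlim_e\mathscr{R}^i_{n^e}$.

It remains to show that every compatible sequence $(c_e)$ satisfies $c_e\in\mathscr{R}^i_{n^e}$. Apply Proposition \ref{pro:image} with $n^e$ in place of $n$. It shows that the image of $c_e$ in the free quotient of $A^i_{PGL_{n^e}}$ is divisible by every power of $n$. So $c_e$ is torsion, and (2), applied to $n^e$, gives $c_e\in\mathscr{R}^i_{n^e}$.

Finally we prove (1). The classes were constructed in \eqref{eq:rho}, and they have order $p$ by Theorem \ref{thmMot}, (1). By (3) and the injectivity of \eqref{eq:injective}, a compatible sequence is determined by its cycle classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMot}, (2)]
Given a standard monomial of degree $d$ and length $m$, replace $x_{p,k}$ by $b_{p,k}$ and $\bar y_{p,k}$ by $\bar\rho_{p,k}$. We obtain a compatible sequence of classes of bidegree $(d,(d+m)/2)$. If $m\leq2w-d$, multiplication by a power of $\tau$ moves it to bidegree $(d,w)$. We must show that these elements form a basis of $\varprojlim_eH^{d,w}_{PGL_{n^e}}(p)$. They are linearly independent by Proposition \ref{pro:Cartan} and Lemma \ref{lem:detect}, (2).

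Let $(c_e)$ be a compatible sequence. By Lemma \ref{lem:top}, we have $\cl(c_e)=\chi^*\vartheta_e$ for some $\vartheta_e\in H^d(K(\Z,3);\Z/p)$. For $e\geq d$ the class $\vartheta_e$ is unique, so it is independent of $e$. By \eqref{eq:weight} and Lemma \ref{lem:detect}, (2), it is a linear combination of standard monomials of length at most $2w-d$. After subtracting the corresponding combination of the elements above, we may assume that $\cl(c_e)=0$ for all $e$. Proposition \ref{pro:kernel}, applied to each $n^e$, then gives $c_e=0$.
\end{proof}

\begin{remark}\label{rem:unstable}
The extension hypothesis in Theorem \ref{thmMain}, (2) cannot be dropped. Let $n=p$ and $g=1$, and let $\gamma$ be the $(p^2-p)$th Chern class of the representation of $PGL_p$ on $\Mat_p$. This representation restricts to the regular representation of $V$, so $\theta^*\gamma\equiv\pm\xi_1^{p^2-p}\pmod{\eta_1}$. Hence the restriction of the torsion class $\rho_{p,0}\gamma^2$ is not divisible by $\eta_1^2$. Its degree $2p^2-p+1$ is not of the form $p^{k+1}+1$, and every $r_k$ is divisible by $\eta_1$. So all polynomials in the $\rho_{p,k}$ of this degree restrict to multiples of $\eta_1^2$, and $\rho_{p,0}\gamma^2$ is not one of them.
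\end{remark}

\section{Invariants of Brauer classes}\label{SecBrauer}
We use the following description of the Chow ring of a classifying space.

\begin{proposition}[Totaro, Theorem 1.3, \cite{Tot}]\label{pro:Totaro}
For a reductive group $G$, evaluation identifies $A^i_G$ with the group of rules which assign a class in $A^i(X)$ to each $G$-torsor over a smooth quasi-projective variety $X$, compatibly with pull-backs.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmBrauer}]
For an Azumaya algebra $\cA$ on $X$, the class $x_1(\cA)\in H^3(X;\Z)$ depends only on the Brauer class of $\cA$, and is additive in it. The same holds for $b_{p,-1}(\cA)$, since $\cl$ is injective on $H^{3,2}(X;\Z/p)$. It then holds for $\rho_{p,k}(\cA)$, since $\scS^j$ and $B$ are additive. We obtain natural homomorphisms
\[\rho_{p,k}:\Br(X)\rightarrow A^{p^{k+1}+1}(X).\]

Let $\phi$ be an invariant of $\Br_n$ of degree $i>0$. By Proposition \ref{pro:Totaro}, its values on Azumaya algebras of degree $n^e$ define a class $c_e\in A^i_{PGL_{n^e}}$. The sequence $(c_e)$ is compatible, because $\cA$ and $\cA\otimes\Mat_n$ are Brauer equivalent. By Theorem \ref{thmMain}, (3), there is a unique $\Phi\in R^i_n$ such that
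\[\phi(\alpha)=\Phi(\rho_{p,k}(\alpha))\]
whenever $\alpha$ is the class of an algebra whose degree is a power of $n$. For an arbitrary $\alpha\in\Br_n(X)$, this identity may be checked after applying Jouanolou's construction. There Lemma \ref{lem:degree} provides such an algebra.

An invariant of $\Br$ of degree $i$ restricts to an invariant of each $\Br_n$, and so gives polynomials $\Phi_n\in R_n^i$. The homomorphism $\rho_{p,k}$ vanishes on $\Br_n$ if $p\nmid n$. By uniqueness, for $n\mid n'$ the polynomial $\Phi_n$ is therefore obtained from $\Phi_{n'}$ by setting $Y_{p,k}=0$ for $p\nmid n$. Only primes $p<i$ occur in degree $i$. So $\Phi_n$ is independent of $n$ once $n$ is divisible by all these primes. Since $\Br(X)$ is the union of the $\Br_n(X)$ for such $n$, the theorem follows.
\end{proof}

\end{document}
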